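\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}

\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NNbar}{\overline{\mathbb{N}}}
\newcommand{\ca}{$C^*$-al\-ge\-bra}
\newcommand{\CuSgp}{$\mathrm{Cu}$-sem\-i\-group}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Lsc}{Lsc}
\DeclareMathOperator{\diam}{diam}

\title[Cuntz semigroups of commutative AI-algebras]{A short proof of the range theorem for Cuntz semigroups of unital commutative AI-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 46L05, 46L85}
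\keywords{$C^*$-algebras, Cuntz semigroups, AI-algebras, inverse limits}

\begin{document}

\begin{abstract}
We give a short proof of Vilalta's description of the Cuntz semigroups of unital commutative AI-algebras. It rests on an explicit inverse system of contractions of the real line and on a normal form for the elements of an $\Lsc$-like semigroup. Along the way we reprove his characterizations of almost chainable compacta and of the abstract Cuntz semigroups $\Lsc(X,\NNbar)$ with $X$ a $T_1$-space.
\end{abstract}

\maketitle

%==================================================================
\section{Introduction}

By the theorem of Effros, Handelman and Shen \cite{EHS80}, two order-theoretic axioms, unperforation and Riesz interpolation, single out the $K_0$-groups of AF-algebras among the countable ordered abelian groups. For AI-algebras, where matrix algebras over $C[0,1]$ take the place of matrix algebras over $\CC$, it is natural to ask for a similar description of the Cuntz semigroup \cite{Cun78} within the class of \CuSgp{s} of Coward, Elliott and Ivanescu \cite{CEI08}.

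Vilalta solved this range problem for unital commutative AI-algebras in \cite{Vil}; see \cite{VilLocal} for general AI-algebras. The purpose of this note is to give a simpler proof of his solution, which is Theorem~\ref{intro:main} below. The three theorems in this introduction, and the notions that appear in them, are all due to him.

The first step is to recognize the spectra of these algebras.

\begin{thmIntro}[\ref{thm:top}]\label{intro:top}
For a nonempty compact metric space $X$, each of the following conditions implies the others:
\begin{enumerate}[(i)]
\item $X$ is almost chainable;
\item $X$ is generalized arc-like;
\item $X$ is the limit of an inverse sequence of finite disjoint unions of arcs;
\item $C(X)$ is an AI-algebra.
\end{enumerate}
\end{thmIntro}

Expansions of this kind go back to Freudenthal \cite{Fre37} and Marde\v{s}i\'c and Segal \cite{MS63}; see also \cite{Bro60,Cha99}. The proof in \cite[Section~3]{Vil} adapts the one for continua in \cite[Chapter~12]{Nad92}. Maps with small fibres are first made surjective, then approximately factored through one another by piecewise linear maps, and finally fed into an approximate intertwining theorem. We replace these three steps by a formula. After rescaling, McShane's formula \cite{McS34} gives bonding maps that are contractions of $\RR$, and the homeomorphism onto the limit is obtained by intersecting nested compact sets. (Intervals are also rescaled, to make bonding maps $1$-Lipschitz, in \cite[Section~4.3]{Kub12}.) The structure theorem of Thomsen quoted in \cite[Section~2]{Vil} is not needed either.

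The second step is to recognize semigroups of lower semicontinuous functions.

\begin{thmIntro}[\ref{thm:rep}]\label{intro:rep}
Up to isomorphism, the $\Lsc$-like \CuSgp{s} are the \CuSgp{s} of the form $\Lsc(X,\NNbar)$, where $X$ is a $T_1$-space.
\end{thmIntro}

In \cite[Sections~4--6]{Vil}, one develops the arithmetic of an $\Lsc$-like semigroup $S$, builds a space $X$, computes the way-below relation of $\Lsc(X,\NNbar)$, verifies that this monoid is a \CuSgp{}, and extends a morphism defined on bounded functions. We use the same space, and we keep the device of sorting a finite sum and comparing it term by term. The simplification is to do this for infinite sums: every element of $S$ is uniquely the sum of a decreasing sequence below a fixed element (Lemma~\ref{lma:normal}). This gives an order isomorphism $S\to\Lsc(X,\NNbar)$ outright, so that there are no axioms to verify and no morphism to extend. For functions, this normal form is the familiar decomposition into level sets, used for instance in \cite{Rob13,Can21}. It is also analogous to the good sequences of Mundici and Abbadini; see \cite{Abb21}.

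Combining the two steps yields the main result.

\begin{thmIntro}[\ref{thm:main}]\label{intro:main}
For a \CuSgp{} $S$, the following are equivalent:
\begin{enumerate}[(i)]
\item $S\cong\Cu(A)$ for some unital commutative AI-algebra $A$;
\item $S$ is $\Lsc$-like, weakly chainable and countably based, it satisfies \textup{(O5)}, and it contains a compact order unit.
\end{enumerate}
\end{thmIntro}

The translation between chains in $S$ and chains in $X$ follows \cite[Section~7]{Vil}. Since we carry it out after Theorem~\ref{intro:rep}, we can argue with functions, and the almost complements and cancellation properties of \cite[Section~4]{Vil} play no role.

No result of \cite{Vil} is assumed. Apart from Gelfand duality and textbook general topology, the proofs use only the two facts in Paragraph~\ref{pgr:cited}, both of which are quoted in \cite{Vil} as well.

%==================================================================
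\section{Preliminaries}

\begin{pgr}\label{pgr:Cu}
A \emph{positively ordered monoid} is a commutative monoid with a translation invariant partial order in which $0$ is the least element. One writes $x\ll y$ if every increasing sequence with a supremum above $y$ has a term above $x$. Such a monoid is a \emph{\CuSgp{}} if:
\begin{itemize}
\item[(O1)] increasing sequences have suprema;
\item[(O2)] each element is the supremum of a sequence $x_1\ll x_2\ll\cdots$;
\item[(O3)] $x'\ll x$ and $y'\ll y$ imply $x'+y'\ll x+y$;
\item[(O4)] $\sup_n(x_n+y_n)=\sup_nx_n+\sup_ny_n$ for increasing sequences $(x_n)_n$, $(y_n)_n$.
\end{itemize}
Suprema and $\ll$ depend only on the order. Hence, if there is an additive order isomorphism from a \CuSgp{} onto a positively ordered monoid, then the target is a \CuSgp{} and the map is a $\Cu$-isomorphism.

We write $\sum_kx_k$ for the supremum of the partial sums, and $\infty x=\sup_nnx$. An element $u$ is \emph{compact} if $u\ll u$, and an \emph{order unit} if $x\leq\infty u$ for all $x$. A subset is \emph{sup-dense} if each element of the semigroup is the supremum of an increasing sequence from it, and the semigroup is \emph{countably based} if it has a countable sup-dense subset.

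Axiom (O5) asks that, whenever $x+y\leq z$, $x'\ll x$ and $y'\ll y$, some $c$ with $y'\ll c$ satisfies $x'+c\leq z\leq x+c$. We only ever apply it with $y=y'=0$.
\end{pgr}

\begin{pgr}\label{pgr:Lsc}
Let $\NNbar=\{0,1,\ldots,\infty\}$. For a topological space $X$, the monoid $\Lsc(X,\NNbar)$ consists of the functions $f\colon X\to\NNbar$ such that $\{f\geq k\}$ is open for every integer $k$. Order and addition are pointwise, and so are arbitrary suprema and finite infima. The map
\[
(V_k)_{k\geq1}\mapsto\sum_k\chi_{V_k}
\]
is an order isomorphism from the decreasing sequences of open sets, ordered termwise, onto $\Lsc(X,\NNbar)$. Its inverse is $f\mapsto(\{f\geq k\})_{k\geq 1}$.
\end{pgr}

\begin{pgr}\label{pgr:cited}
For a \ca{} $A$ and $a,b\in(A\otimes\mathcal{K})_+$, put $a\precsim b$ if $a$ is a limit of elements $rbr^*$. The \emph{Cuntz semigroup} $\Cu(A)$ is the partially ordered set induced by this preorder, with orthogonal sum as addition. We quote two results.
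\begin{enumerate}[(a)]
\item $\Cu(A)$ is a \CuSgp{} \cite{CEI08} and satisfies (O5) \cite[Proposition~4.6]{APT18}.
\item If $X$ is a compact metric space of covering dimension at most one, then $\Cu(C(X))$ and $\Lsc(X,\NNbar)$ are isomorphic ordered monoids \cite[Theorem~1.1]{Rob13}.
\end{enumerate}
\end{pgr}

\begin{pgr}
An \emph{AI-algebra} is the inductive limit of a sequence of algebras $C[0,1]\otimes F_n$, with each $F_n$ finite dimensional. It is separable, so if it is unital and commutative then it is isomorphic to $C(X)$ for a compact metric space $X$. We count the zero algebra as a unital AI-algebra.
\end{pgr}

%==================================================================
\section{Almost chainable spaces}

In this section we prove Theorem~\ref{intro:top}; the main point is Proposition~\ref{prp:limit}. Throughout, $(X,d)$ is a nonempty compact metric space, and an \emph{arc} is a space homeomorphic to $[0,1]$.

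\begin{dfn}[{\cite[Section~3]{Vil}}]\label{dfn:chain}
An \emph{almost chain} is a finite sequence of open sets $C_1,\ldots,C_m$ in which $C_i$ and $C_j$ are disjoint for $|i-j|\geq2$. The space $X$ is \emph{almost chainable} if each finite open cover is refined by an almost chain that covers $X$.

The space $X$ is \emph{generalized arc-like} if for each $\epsilon>0$ there is a continuous $g\colon X\to\RR$ such that $g(x)=g(y)$ implies $d(x,y)<\epsilon$.
\end{dfn}

\begin{rmk}
By Lebesgue's number lemma, $X$ is almost chainable exactly when it is covered by almost chains whose members have arbitrarily small diameter.

In \cite{Vil}, the map $g$ takes values in a finite disjoint union of arcs, and for some $\delta>0$ the preimages of sets of diameter less than $\delta$ are required to be small. The two definitions agree: such a union embeds in $\RR$, a compact subset of $\RR$ lies in an arc, and compactness of $X$ provides $\delta$.
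\end{rmk}

\begin{lma}\label{lma:stretch}
Let $X$ be generalized arc-like, and let $D\colon X\times X\to[0,\infty)$ be continuous and zero on the diagonal. Then there is a continuous $g\colon X\to\RR$ with
\[
D(x,y)\leq1+|g(x)-g(y)|\qquad(x,y\in X).
\]
\end{lma}
\begin{proof}
The compact set $K=\{D\geq1\}$ misses the diagonal, so $d\geq\epsilon$ on $K$ for some $\epsilon>0$. Thus there is a continuous $h\colon X\to\RR$ with $h(x)\neq h(y)$ for all $(x,y)\in K$. Take $g=Mh$, where $M>0$ bounds the continuous function $D(x,y)/|h(x)-h(y)|$ on $K$.
\end{proof}

\begin{prp}\label{prp:limit}
If $X$ is generalized arc-like, then it is homeomorphic to the limit of an inverse sequence of finite disjoint unions of arcs.
\end{prp}
\begin{proof}
Starting from $g_1=0$, use Lemma~\ref{lma:stretch} to choose continuous $g_n\colon X\to\RR$ with
\begin{equation}\label{eq:g}
n\,d(x,y)+2|g_n(x)-g_n(y)|\leq1+|g_{n+1}(x)-g_{n+1}(y)|\qquad(x,y\in X).
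\end{equation}
Define $f_n\colon\RR\to\RR$ by
\[
f_n(t)=\min_{y\in X}\Big(g_n(y)+\tfrac12|t-g_{n+1}(y)|\Big).
\]
As a minimum of $\frac12$-Lipschitz functions, $f_n$ is $\frac12$-Lipschitz. Moreover,
\[
g_n(x)-\tfrac12\leq f_n(g_{n+1}(x))\leq g_n(x),
\]
by \eqref{eq:g} on the left and by taking $y=x$ on the right. Therefore the intervals $I_n(x)=[g_n(x)-1,g_n(x)+1]$ satisfy
\begin{equation}\label{eq:I}
f_n(I_{n+1}(x))\subseteq I_n(x).
\end{equation}

The set $Y_n=\bigcup_xI_n(x)=g_n(X)+[-1,1]$ is compact and its components have length at least $2$, so it is a finite disjoint union of arcs. By \eqref{eq:I}, $f_n$ maps $Y_{n+1}$ into $Y_n$. Let $Y=\varprojlim(Y_n,f_n)$, and consider the compact set
\[
R=\{(x,t)\in X\times Y\mid t_n\in I_n(x)\text{ for all }n\}.
\]
We show that the projections $R\to X$ and $R\to Y$ are bijective. They are then homeomorphisms, and so $X\cong Y$.

The fibre over $x\in X$ is $\varprojlim(I_n(x),f_n)$, which is nonempty because it is an inverse limit of nonempty compact metric spaces. Two of its points $t,t'$ satisfy $|t_n-t'_n|\leq2^{-k}|t_{n+k}-t'_{n+k}|\leq2^{1-k}$ for all $n$ and $k$, so they are equal.

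The fibre over $t\in Y$ is the intersection of the nonempty closed sets $E_n=\{x\mid t_n\in I_n(x)\}$. These decrease by \eqref{eq:I}, and $\diam(E_{n+1})\leq3/n$ by \eqref{eq:g}. Hence they meet in exactly one point.
\end{proof}

\begin{thm}\label{thm:top}
For a nonempty compact metric space $X$, each of the following conditions implies the others:
\begin{enumerate}[(i)]
\item $X$ is almost chainable;
\item $X$ is generalized arc-like;
\item $X$ is the limit of an inverse sequence of finite disjoint unions of arcs;
\item $C(X)$ is an AI-algebra.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). Cover $X$ by an almost chain $C_1,\ldots,C_m$ of sets of diameter less than $\epsilon$. Take a partition of unity $(\rho_i)_i$ with $\rho_i=0$ off $C_i$, and set $g=\sum_ii\rho_i$. If $i$ is the first index with $\rho_i(x)>0$, then $\rho_j(x)=0$ for $j\neq i,i+1$, and so $i\leq g(x)<i+1$. Thus $x\in C_{\lfloor g(x)\rfloor}$ for every $x$, and each fibre of $g$ lies in a single $C_i$.

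(ii)$\Rightarrow$(i). Apply Lemma~\ref{lma:stretch} to $D=3d/\epsilon$. The sets $\{|g-i|<1\}$, for $i$ in a large finite interval of integers, form an almost chain covering $X$ and have diameter at most $\epsilon$.

(ii)$\Rightarrow$(iii) is Proposition~\ref{prp:limit}.

(iii)$\Rightarrow$(iv). If $X=\varprojlim Y_n$ and $Y_n$ consists of $r_n$ arcs, then $C(X)\cong\varinjlim C(Y_n)$ and $C(Y_n)\cong C[0,1]\otimes\CC^{r_n}$.

(iv)$\Rightarrow$(ii). Write $C(X)=\varinjlim A_n$, with $A_n=C[0,1]\otimes F_n$ and canonical maps $\varphi_n\colon A_n\to C(X)$. The space of $*$-homomorphisms $A_n\to\CC$ consists of the isolated point $0$ and one arc for each one-dimensional summand of $F_n$, so we may regard it as a subspace of $\RR$. Then $g_n(x)=\mathrm{ev}_x\circ\varphi_n$ defines a continuous map $g_n\colon X\to\RR$, and $g_n(x)=g_n(y)$ means that $\varphi_n(A_n)$ does not separate $x$ from $y$. The algebras $\varphi_n(A_n)$ increase and have dense union. Hence, given $\epsilon>0$, the compact sets
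\[
\{(x,y)\mid d(x,y)\geq\epsilon,\ g_n(x)=g_n(y)\}
\]
decrease and have empty intersection, and one of them is empty.
\end{proof}

%==================================================================
\section{\texorpdfstring{$\Lsc$-like $\Cu$-semigroups and their spaces}{Lsc-like Cu-semigroups and their spaces}}

In this section we establish the normal form, Lemma~\ref{lma:normal}, and deduce Theorem~\ref{intro:rep} from it.

\begin{dfn}[{\cite[Section~4]{Vil}}]\label{dfn:Lsclike}
Let $S$ be a \CuSgp{} which is a complete lattice, is distributive, and satisfies
\begin{equation}\label{eq:mod}
x+y=(x\vee y)+(x\wedge y)\qquad(x,y\in S).
\end{equation}
An element $x$ is \emph{idempotent} if $2x=x$. A \emph{maximal idempotent} is one that is maximal among the idempotents other than the greatest element of $S$. One calls $S$ \emph{$\Lsc$-like} if, in addition:
\begin{itemize}
\item[(C1)] for idempotents $y$ and $z$, one has $z\leq y$ exactly when every maximal idempotent above $y$ is also above $z$;
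\item[(C2)] for some $e\in S$, the finite sums of elements of $L=\{a\in S\mid a\leq e\}$ are sup-dense in $S$, and all $a_1\geq\cdots\geq a_m$ and $b_1\geq\cdots\geq b_m$ in $L$ satisfy
\[
a_1+\cdots+a_m\leq b_1+\cdots+b_m\iff a_k\leq b_k\text{ for all }k.
\]
\end{itemize}
Whenever $S$ is $\Lsc$-like, we fix $e$ and $L$ as in (C2).
\end{dfn}

\begin{pgr}\label{pgr:sort}
An \emph{exchange} in a tuple $(a_1,\ldots,a_m)$ from $L$ replaces two entries $a_i,a_j$, where $i<j$, by $a_i\vee a_j$ and $a_i\wedge a_j$. By \eqref{eq:mod}, it does not change the sum. Every tuple can be made decreasing by exchanges: exchange the first entry with each of the others in turn, so that it becomes the join of all entries, and repeat with the remaining ones.
\end{pgr}

\begin{lma}\label{lma:normal}
Let $S$ be $\Lsc$-like. Then $(a_k)_{k\geq1}\mapsto\sum_ka_k$ is an order isomorphism from the decreasing sequences in $L$, ordered termwise, onto $S$.
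\end{lma}
\begin{proof}
The map clearly preserves the order. Suppose that $\sum_ja_j\leq\sum_jb_j$, fix $k$, and let $a\ll a_k$. By (O3) we have $ka\ll ka_k\leq\sum_jb_j$, so $ka\leq b_1+\cdots+b_m$ for some $m\geq k$. Applying (C2) to $(a,\ldots,a,0,\ldots,0)$ and $(b_1,\ldots,b_m)$ gives $a\leq b_k$. Hence $a_k\leq b_k$ by (O2).

Now let $s\in S$. By (C2) and Paragraph~\ref{pgr:sort}, $s$ is the supremum of an increasing sequence of elements $s_n=\sum_ka_{n,k}$, where each $(a_{n,k})_k$ is a decreasing, eventually zero sequence in $L$. By the first part, $a_{n,k}$ increases with $n$. The elements $a_k=\sup_na_{n,k}$ form a decreasing sequence in $L$, and (O4) gives
\[
\sum_ka_k=\sup_m\sup_n\sum_{k\leq m}a_{n,k}=\sup_ns_n=s.\qedhere
\]
\end{proof}

The space in the next proof is the space $X_S$ of \cite[Section~5]{Vil}, a construction in the tradition of Wallman \cite{Wal38}.

\begin{thm}\label{thm:rep}
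Up to isomorphism, the $\Lsc$-like \CuSgp{s} are the \CuSgp{s} of the form $\Lsc(X,\NNbar)$, where $X$ is a $T_1$-space.
\end{thm}
\begin{proof}
Let $X$ be a $T_1$-space for which $\Lsc(X,\NNbar)$ is a \CuSgp{}. The lattice conditions and \eqref{eq:mod} hold pointwise, and (C2) holds with $e=1$ by Paragraph~\ref{pgr:Lsc}. The idempotents are the functions $\infty\chi_U$ with $U$ open. As points are closed, the maximal ones are those for which $U$ is the complement of a point, and (C1) follows.

Conversely, let $S$ be $\Lsc$-like. Let $X$ be the set of maximal elements of $L\setminus\{e\}$, and put
\[
U(a)=\{p\in X\mid a\not\leq p\}\qquad(a\in L).
\]
If $s$ is idempotent, with normal form $s=\sum_ka_k$, then $s\leq\infty a_1\leq\infty s=s$. Also, each $\infty a$ is idempotent by (O4). By Lemma~\ref{lma:normal}, $a\mapsto\infty a$ is thus an order isomorphism from $L$ onto the idempotents, and it sends $e$ to the greatest element of $S$. So (C1) says precisely that
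\[
a\leq b\iff U(a)\subseteq U(b)\qquad(a,b\in L).
\]

Clearly $U(0)=\emptyset$, $U(e)=X$ and $U(\bigvee_ia_i)=\bigcup_iU(a_i)$. If $p\in U(a)\cap U(b)$, then maximality of $p$ gives $p\vee(a\wedge b)=(p\vee a)\wedge(p\vee b)=e$, so that $p\in U(a\wedge b)$. Hence $U(a\wedge b)=U(a)\cap U(b)$. The sets $U(a)$ therefore form a topology on $X$, and $U$ is a lattice isomorphism from $L$ onto this topology. Points are closed, because $U(p)=X\setminus\{p\}$.

By Lemma~\ref{lma:normal} and Paragraph~\ref{pgr:Lsc}, the formula
\[
\Phi\Big(\sum_ka_k\Big)=\sum_k\chi_{U(a_k)},\qquad a_1\geq a_2\geq\cdots\text{ in }L,
\]
defines an order isomorphism $\Phi\colon S\to\Lsc(X,\NNbar)$. The same formula holds for every finite tuple in $L$, decreasing or not, since an exchange alters neither side. Thus $\Phi$ is additive on finite sums of elements of $L$. These are sup-dense and $\Phi$ preserves suprema, so $\Phi$ is additive by (O4), which holds pointwise in $\Lsc(X,\NNbar)$. By Paragraph~\ref{pgr:Cu}, $\Phi$ is an isomorphism of \CuSgp{s}.
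\end{proof}

%==================================================================
\section{Chain conditions and the range theorem}

In this section we read the remaining hypotheses of Theorem~\ref{intro:main} as properties of the space $X$, and then assemble the proof.

\begin{prp}\label{prp:metric}
Let $X$ be a $T_1$-space such that $S=\Lsc(X,\NNbar)$ is a \CuSgp{} satisfying \textup{(O5)}. Then $X$ is compact and metrizable if and only if $S$ is countably based and has a compact order unit.
\end{prp}
\begin{proof}
Suppose that $B\subseteq S$ is countable and sup-dense and that $u$ is a compact order unit. Each $\chi_V$ with $V$ open is a supremum of elements of $B$, so the sets $\{b\geq1\}$, $b\in B$, form a countable base of $X$. If $V_1\subseteq V_2\subseteq\cdots$ is an open cover, then $u\leq\sup_nn\chi_{V_n}$, and so $u\leq n\chi_{V_n}$ for some $n$. An order unit vanishes nowhere, whence $V_n=X$. Being second countable, $X$ is therefore compact.

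Let $p\neq q$ in $X$, and set $V=X\setminus\{q\}$. By (O2) there is $f\ll\chi_V$ with $f(p)=1$, and by (O5) there is $c$ with
\[
f+c\leq1\leq\chi_V+c.
\]
Then $\{f\geq1\}$ and $\{c\geq1\}$ are disjoint neighbourhoods of $p$ and $q$. So $X$ is compact, Hausdorff and second countable, and hence metrizable by Urysohn's theorem.

Conversely, let $X$ be compact and metrizable. The order unit $1$ is compact, since for an increasing sequence with $1\leq\sup_nf_n$ the sets $\{f_n\geq1\}$ form an increasing open cover. Fix a countable base that contains $\emptyset$ and is closed under finite unions. Given $f\in S$, write each $\{f\geq k\}$ as an increasing union $\bigcup_nV_{k,n}$ of basic sets. Then $f=\sup_n\sum_{k=1}^{n}\chi_{V_{k,n}}$, so the finite sums of indicator functions of basic sets form a countable sup-dense set.
\end{proof}

\begin{dfn}[{\cite[Section~7]{Vil}}]\label{dfn:wch}
A \CuSgp{}, or more generally a positively ordered monoid, is \emph{weakly chainable} if the following holds. Whenever $x\ll y\ll y_1+\cdots+y_n$, there are an element $x'\leq y$, with $x\leq kx'$ for some integer $k$, and elements $z_1,\ldots,z_m$ such that:
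\begin{enumerate}[(i)]
\item each $z_i$ lies below some $y_j$;
\item $z_i+z_j\leq x'$ for $|i-j|\geq2$;
\item $x'\leq z_1+\cdots+z_m$.
\end{enumerate}
\end{dfn}

\begin{lma}\label{lma:wch}
For a compact metric space $X$, weak chainability of $\Lsc(X,\NNbar)$ is equivalent to almost chainability of $X$.
\end{lma}
\begin{proof}
Assume weak chainability, and let $V_1,\ldots,V_n$ be an open cover. As $X$ is compact, $1\ll1\ll\sum_j\chi_{V_j}$. Take $x'$ and $z_1,\ldots,z_m$ as in Definition~\ref{dfn:wch}. From $x'\leq1\leq kx'$ we get $x'=1$. Conditions (i), (ii) and (iii) now show, respectively, that the sets $\{z_i\geq1\}$ refine the given cover, form an almost chain, and cover $X$.

Assume that $X$ is almost chainable, and let $x\ll y\ll y_1+\cdots+y_n$. Write $\{y\geq1\}$ as an increasing union of open sets $W_k$ whose closures it contains. Then $y\leq\sup_kk\chi_{W_k}$, so $x\leq k\chi_{W_k}$ for some $k$. Put $W=W_k$ and $x'=\chi_W\leq y$. The open sets
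\[
X\setminus\overline{W},\ \{y_1\geq1\},\ \ldots,\ \{y_n\geq1\}
\]
cover $X$. Refine them by an almost chain $C_1,\ldots,C_m$ that covers $X$, and put $z_i=\chi_{C_i\cap W}$. If $C_i\subseteq X\setminus\overline W$ then $z_i=0$, and if $C_i\subseteq\{y_j\geq1\}$ then $z_i\leq y_j$. This gives (i). The sets $C_i\cap W$ form an almost chain with union $W$, which gives (ii) and (iii).
\end{proof}

\begin{thm}\label{thm:main}
For a \CuSgp{} $S$, the following are equivalent:
\begin{enumerate}[(i)]
\item $S\cong\Cu(A)$ for some unital commutative AI-algebra $A$;
\item $S$ is $\Lsc$-like, weakly chainable and countably based, it satisfies \textup{(O5)}, and it contains a compact order unit.
\end{enumerate}
\end{thm}
\begin{proof}
Both conditions hold for $S=\{0\}$, so we assume that $S\neq\{0\}$. No point lies in three members of an almost chain. Thus an almost chainable compact metric space $X$ has dimension at most one, and Paragraph~\ref{pgr:cited}(b) gives
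\begin{equation}\label{eq:Rob}
\Cu(C(X))\cong\Lsc(X,\NNbar).
\end{equation}

(i)$\Rightarrow$(ii). Write $A=C(X)$ with $X$ compact metric. By Theorem~\ref{thm:top}, $X$ is almost chainable, so $S\cong\Lsc(X,\NNbar)$ by \eqref{eq:Rob}. Axiom (O5) holds by Paragraph~\ref{pgr:cited}(a). The other properties follow from Theorem~\ref{thm:rep}, Proposition~\ref{prp:metric} and Lemma~\ref{lma:wch}.

(ii)$\Rightarrow$(i). By Theorem~\ref{thm:rep}, $S\cong\Lsc(X,\NNbar)$ for a $T_1$-space $X$. This space is compact and metrizable by Proposition~\ref{prp:metric}, and almost chainable by Lemma~\ref{lma:wch}. Hence $C(X)$ is an AI-algebra by Theorem~\ref{thm:top}, and $S\cong\Cu(C(X))$ by \eqref{eq:Rob}.
\end{proof}

\begin{rmk}
The dimension theorem of \cite[Section~6]{Vil} is recovered as well. Thiel and Vilalta define a covering dimension for \CuSgp{s} and show that $\dim(\Lsc(X,\NNbar))=\dim(X)$ for compact metric $X$; see \cite[Corollary~4.4]{TV22}. Let $S$ be a \CuSgp{} satisfying (O5). By Theorem~\ref{thm:rep} and Proposition~\ref{prp:metric}, there is a compact metric space $X$ of dimension $n$ with $S\cong\Lsc(X,\NNbar)$ exactly when $S$ is $\Lsc$-like, countably based and $n$-dimensional, and contains a compact order unit.
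\end{rmk}

%==================================================================
\end{document}
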